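\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\varphi}
\newcommand{\RR}{{\mathcal R}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short solution of the anisotropic refractor problem]{A short solution of the refractor problem\\ in anisotropic media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short, self-contained proof of the theorem of Guti\'errez, Huang and Mawi on interfaces that refract light with a prescribed energy distribution between two media described by norms. The interface maximizes Kantorovich's functional among Lipschitz surfaces. A single cut of the maximizer yields both that it is a refractor and that it distributes energy correctly.
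\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In an anisotropic material the speed of light depends on the direction of travel. If the material is homogeneous and its wave fronts are convex and symmetric, then these fronts are the spheres of a norm. Guti\'errez, Huang and Mawi \cite{GHM} derived the law of refraction between two such materials and solved the following design problem. One is given two norms with unit spheres $\Sigma_1,\Sigma_2$, sets of directions $\Omega_i\subset\Sigma_i$, an intensity $f$ on $\Omega_1$, and a measure $\mu$ on $\Omega_2$ of total mass $\int_{\Omega_1}f\,dx$. The unknown is an interface that redirects the light of a source at the origin so that each Borel set $E\subset\Omega_2$ receives the energy $\mu(E)$. Their main theorem provides such an interface through any prescribed point of the cone over $\Omega_1$.

The aim of this paper is to prove that theorem by a shorter argument. We maximize an integral functional over all surfaces whose logarithmic radius has a given Lipschitz constant. For a compact set $F\subset\Omega_2$, we then cut the maximizer with the surfaces that refract into directions of $F$. Since the cut cannot improve the functional, we obtain
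\begin{equation}\label{eq:idea}
\mu(F)\leq\text{the energy of the rays sent into $F$}.
\end{equation}
For $F=\Omega_2$ this says that the maximizer is a refractor. As almost every ray is sent in only one direction, \eqref{eq:idea} is then forced to be an equality.

Two earlier routes to the theorem are known to us. The proof in \cite[Section 5]{GHM} checks the axioms of the abstract theory in \cite{GH14}, which solves the problem for atomic measures and passes to a weak limit. The shorter route, outlined in \cite[Section 7]{GHM}, is optimal mass transport. It was used for isotropic refractors in \cite{GH09} and for reflectors in \cite{GlO,W,GaO,CH}, and it rests on the first variation argument of \cite{G,GM}. Our functional is Kantorovich's, as in that route, and our treatment of single-valuedness and uniqueness follows the usual pattern. The simplification is the cut. It removes the reduction to $c$-concave functions, the computation of the first variation, and the use of test functions. The cut is modeled on Egerv\'ary's argument for the finite assignment problem \cite{E,K}, and \eqref{eq:idea} is a form of Hall's marriage condition \cite{H}.

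Section \ref{sec:prelim} fixes the assumptions, which cover both regimes $\kappa<1$ and $\kappa>1$ of \cite{GHM}. Refractors and weak solutions are introduced in Section \ref{sec:refractors}. Section \ref{sec:problem} contains the cut and the proofs of existence and uniqueness. These recover Theorems 5.6 and 5.7, Remark 5.8 and the uniqueness statement in Section 7 of \cite{GHM}, numbered as in the arXiv version. Section \ref{sec:transport} compares the argument with its predecessors. We use only the Arzel\`a--Ascoli theorem, basic real analysis, and the fact that a finite convex function on $\R^n$ is locally Lipschitz and differentiable a.e.\ \cite[Theorems 10.4 and 25.5]{R}.

\section{Preliminaries on norms and refracting surfaces}\label{sec:prelim}

Let $N_1,N_2\in C^1(\R^n\setminus\{0\})$ be norms on $\R^n$, $n\geq2$, and write $\Sigma_i=\{N_i=1\}$ and $p_i=\nabla N_i$. We assume that $\Sigma_2$ is strictly convex, that is, it contains no segment. By homogeneity and convexity,
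\begin{equation}\label{eq:euler}
x\cdot p_i(x)=1,\qquad Y\cdot p_i(x)\leq N_i(Y)\qquad\text{for $x\in\Sigma_i$, $Y\in\R^n$}.
\end{equation}
Moreover,
\begin{equation}\label{eq:strict}
m'\cdot p_2(m)<1\qquad\text{for distinct $m,m'\in\Sigma_2$},
\end{equation}
since otherwise $1=Y\cdot p_2(m)\leq N_2(Y)\leq1$ for all $Y$ on the segment from $m$ to $m'$.

Surface measure on $\Sigma_1$ is denoted by $dx$, and ``a.e.''\ on $\Sigma_1$ refers to it. In the coordinates $X=rx$, $x\in\Sigma_1$, Lebesgue measure is $r^{n-1}|p_1(x)|^{-1}dr\,dx$. Hence a cone is null in $\R^n$ exactly when its trace on $\Sigma_1$ is null.

The data are as follows. The set $\Omega_1$ is a closed domain, i.e., the closure of a nonempty connected open subset $\Omega$ of $\Sigma_1$, and $\Omega_2\subset\Sigma_2$ is compact. The function $f\in L^1(\Omega_1)$ is positive a.e., and we put $\sigma=f\,dx$. Finally, $\mu$ is a Radon measure on $\Omega_2$ with $\mu(\Omega_2)=\sigma(\Omega_1)$. Nonempty relatively open subsets of $\Omega_1$ have positive $\sigma$-measure, so
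\begin{equation}\label{eq:full}
\text{the only closed subset of $\Omega_1$ of full $\sigma$-measure is $\Omega_1$.}
\end{equation}
We suppose that one of the following cases occurs, and attach a sign $\e$ to it.

\smallskip
{\bf Case I} ($\e=1$): $\;x\cdot p_2(m)<1\leq m\cdot p_1(x)$ for all $x\in\Omega_1$, $m\in\Omega_2$.

{\bf Case II} ($\e=-1$): $\;m\cdot p_1(x)\leq1<x\cdot p_2(m)$ for all $x\in\Omega_1$, $m\in\Omega_2$.
\smallskip

The main setting of \cite{GHM} is $\kappa=\sup_{\Sigma_1}N_2<1$ together with $m\cdot p_1(x)\geq1$; by \eqref{eq:euler} it falls under Case I. The other setting is $\kappa=\inf_{\Sigma_1}N_2>1$ together with $x\cdot p_2(m)>1$, and it falls under Case II. We shall not need the remaining hypotheses of \cite{GHM}, namely that $\Sigma_1$ is strictly convex and $\partial\Omega_1$ is null.

For $b>0$ and $m\in\Omega_2$ let
\[
h_{b,m}(x)=\frac{b}{|1-x\cdot p_2(m)|},\qquad x\in\Omega_1.
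\]
These are the polar radii of the uniformly refracting surfaces of \cite[Section 4]{GHM}. The surface $\{h_{b,m}(x)x\}$ has normal $\nu=\e\,(p_1(x)-p_2(m))$, so it sends every ray $x$ into $m$ according to the Snell law $p_2(m)-p_1(x)\parallel\nu$. The inequalities in Cases I and II are the physical constraints $x\cdot\nu>0$ and $m\cdot\nu\geq0$.

\section{Refractors and the refractor mapping}\label{sec:refractors}

The definitions in this section are those of \cite{GHM}.

\begin{definition}
Let $\rho\in C(\Omega_1)$ be positive and $S=\{\rho(x)x:x\in\Omega_1\}$. We say that $h_{b,m}$ supports $S$ at $x$ if $\rho(x)=h_{b,m}(x)$ and, throughout $\Omega_1$, we have $\rho\leq h_{b,m}$ in Case I, or $\rho\geq h_{b,m}$ in Case II. Let $\RR_S(x)$ consist of the $m\in\Omega_2$ for which some $h_{b,m}$ supports $S$ at $x$, and put $\RR_S^{-1}(E)=\{x\in\Omega_1:\RR_S(x)\cap E\neq\emptyset\}$. We call $S$ a refractor if $\RR_S(x)\neq\emptyset$ for every $x\in\Omega_1$.
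\end{definition}

Taking logarithms merges the two cases. Set
\begin{gather*}
\p=\e\log\rho,\qquad c(x,m)=\e\log|1-x\cdot p_2(m)|,\\
\p^*(m)=\max_{x\in\Omega_1}\big(\p(x)+c(x,m)\big).
\end{gather*}
Every $\p\in C(\Omega_1)$ arises from a surface $S$ in this way. By compactness, $|1-x\cdot p_2(m)|$ is bounded away from zero. So $c$ and $\p^*$ are continuous, and there is a constant $L$ such that all the functions $c(\cdot,m)$ are $L$-Lipschitz on $\Omega_1$.

Since $\e\log h_{b,m}=\e\log b-c(\cdot,m)$, the function $h_{b,m}$ supports $S$ at $x$ exactly when $\p+c(\cdot,m)$ attains its maximum at $x$ and $b$ equals
\[
b_S(m):=e^{\e\p^*(m)}.
\]
Thus, on $\Omega_1\times\Omega_2$,
\begin{equation}\label{eq:contact}
\p(x)+c(x,m)\leq\p^*(m),\quad\text{with equality if and only if $m\in\RR_S(x)$.}
\end{equation}
The dilation $\rho\mapsto\lambda\rho$ leaves $\RR_S$ unchanged and multiplies $b_S$ by $\lambda$. For a nonempty compact set $F\subset\Omega_2$, the envelope
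\[
\p_F(x)=\min_{m\in F}\big(\p^*(m)-c(x,m)\big)
\]
is $L$-Lipschitz, and \eqref{eq:contact} gives
\begin{equation}\label{eq:envelope}
\p_F\geq\p,\qquad\{\p_F=\p\}=\RR_S^{-1}(F).
\end{equation}
In particular, $\RR_S^{-1}(F)$ is compact.

\begin{lemma}\label{lm:single}
Let $S$ be a refractor and
\[
u(X)=\max_{m\in\Omega_2}\frac{N_1(X)-X\cdot p_2(m)}{b_S(m)},\qquad X\in\R^n.
\]
Then $u=\e/\rho$ on $\Omega_1$. For a.e.\ $x\in\Omega_1$, the set $\RR_S(x)$ is a single point $Tx$, and
\begin{equation}\label{eq:gradient}
\frac{\nabla u(x)}{u(x)}=\frac{p_1(x)-p_2(Tx)}{1-x\cdot p_2(Tx)}.
\end{equation}
Moreover, $\mathcal M_{S,f}(E):=\sigma\big(\RR_S^{-1}(E)\big)$ is a Borel measure on $\Omega_2$, namely the image of $\sigma$ under $T$.
\end{lemma}

\begin{proof}
At $x\in\Omega_1$, the quotient in the definition of $u$ equals $\e/h_{b_S(m),m}(x)$. This is at most $\e/\rho(x)$, with equality exactly for $m\in\RR_S(x)$. Hence $u(x)=\e/\rho(x)$.

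The function $u$ is convex and positively homogeneous. The points where it is not differentiable therefore form a null cone, and $u$ is differentiable on a Borel set $D\subset\Omega_1$ of full measure. Let $x\in D$, $m\in\RR_S(x)$ and $b=b_S(m)$. The quotient with index $m$ touches $u$ from below at $x$, so
\[
b\,u(x)=1-x\cdot p_2(m),\qquad b\,\nabla u(x)=p_1(x)-p_2(m).
\]
This gives \eqref{eq:gradient} with $m$ in place of $Tx$. It also gives
\begin{equation}\label{eq:sign}
\e\,m\cdot\nabla u(x)=\e\,(m\cdot p_1(x)-1)/b\geq0.
\end{equation}
If $m'\neq m$ also belongs to $\RR_S(x)$ and $b'=b_S(m')$, then
\[
(b'-b)\nabla u(x)=p_2(m)-p_2(m').
\]
By \eqref{eq:euler} and \eqref{eq:strict}, the right side has positive dot product with $m$ and negative dot product with $m'$. This contradicts \eqref{eq:sign}, which holds for both $m$ and $m'$. So $\RR_S$ is a single-valued map $T$ on $D$.

Finally, $T^{-1}(E)=D\cap\RR_S^{-1}(E)$ for every $E$. For compact $E$ this is a Borel set, so $T$ is a Borel map. The last assertion follows because $\Omega_1\setminus D$ is null.
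\end{proof}

\begin{definition}
A weak solution of the refractor problem is a refractor $S$ with $\mathcal M_{S,f}=\mu$.
\end{definition}

\section{The refractor problem in Cases I and II}\label{sec:problem}

The next lemma is the main step.

\begin{lemma}\label{lm:cut}
There is $\p\in C(\Omega_1)$ whose surface $S$ satisfies
\begin{equation}\label{eq:hall}
\mu(F)\leq\sigma\big(\RR_S^{-1}(F)\big)\qquad\text{for every compact $F\subset\Omega_2$.}
\end{equation}
\end{lemma}

\begin{proof}
Consider
\[
J(\p)=\int_{\Omega_1}\p\,d\sigma-\int_{\Omega_2}\p^*\,d\mu.
\]
This functional is continuous under uniform convergence. It does not change when a constant is added to $\p$, because the two masses agree. By the Arzel\`a--Ascoli theorem, it therefore has a maximizer $\p$ among all $L$-Lipschitz functions on $\Omega_1$.

Given a nonempty compact $F$ and $t>0$, we cut $\p$ by the lowered envelope:
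\[
\psi=\min\{\p,\;\p_F-t\}.
\]
This function is again $L$-Lipschitz. We have $\psi^*\leq\p^*$ because $\psi\leq\p$. For $m\in F$ we have $\psi^*(m)\leq\p^*(m)-t$, because $\psi\leq\p^*(m)-c(\cdot,m)-t$. On the other hand, $\psi\geq\p-t$ by \eqref{eq:envelope}, and $\psi=\p$ outside $A_t=\{\p_F<\p+t\}$. Hence
\[
0\geq J(\psi)-J(\p)\geq t\,\mu(F)-t\,\sigma(A_t),
\]
that is, $\mu(F)\leq\sigma(A_t)$. As $t\downarrow0$, the sets $A_t$ decrease to $\RR_S^{-1}(F)$ by \eqref{eq:envelope}.
\end{proof}

\begin{theorem}\label{thm:existence}
Given $x_0\in\Omega_1$ and $R_0>0$, the refractor problem has a weak solution that contains the point $R_0x_0$.
\end{theorem}

\begin{proof}
Take $S$ from Lemma \ref{lm:cut}. With $F=\Omega_2$, \eqref{eq:hall} shows that the compact set $\RR_S^{-1}(\Omega_2)$ has full $\sigma$-measure. By \eqref{eq:full} it is all of $\Omega_1$, so $S$ is a refractor. By Lemma \ref{lm:single}, $\mathcal M_{S,f}$ is a Borel measure of total mass $\mu(\Omega_2)$. From \eqref{eq:hall} and the inner regularity of $\mu$ we get $\mu\leq\mathcal M_{S,f}$. Since the total masses agree, the two measures are equal. A dilation now makes $\rho(x_0)=R_0$.
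\end{proof}

\begin{theorem}\label{thm:uniqueness}
Any two weak solutions are dilations of each other.
\end{theorem}

\begin{proof}
Let $S$ and $\tilde S$ be weak solutions, and mark the objects attached to $\tilde S$ with a tilde. By \eqref{eq:contact}, for a.e.\ $x$,
\[
(\p^*-\tilde\p^*)(Tx)\leq(\p-\tilde\p)(x)\leq(\p^*-\tilde\p^*)(\tilde Tx).
\]
Both outer terms have $\sigma$-integral $\int(\p^*-\tilde\p^*)\,d\mu$, so equality holds a.e. Equality on the left means $Tx\in\RR_{\tilde S}(x)$, and thus $T=\tilde T$ a.e. By \eqref{eq:gradient} and homogeneity, the locally Lipschitz function $u/\tilde u$ has zero gradient a.e.\ in the connected open cone over $\Omega$. It is therefore constant there. By continuity, $\tilde\rho/\rho=u/\tilde u$ is constant on $\Omega_1$.
\end{proof}

The statement for atomic measures is now a consequence of the general one.

\begin{theorem}\label{thm:discrete}
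Suppose $\mu=\sum_{i=1}^Ng_i\,\delta_{m_i}$, with distinct $m_i\in\Omega_2$ and $g_i>0$. Given $b_1>0$, there is exactly one choice of $b_2,\dots,b_N>0$ for which
\begin{equation}\label{eq:finite}
\rho=\min_{1\leq i\leq N}h_{b_i,m_i}\ \text{ in Case I},\qquad
\rho=\max_{1\leq i\leq N}h_{b_i,m_i}\ \text{ in Case II}
\end{equation}
defines a weak solution $S$. In particular, $\mathcal M_{S,f}(\{m_i\})=g_i$ for all $i$.
\end{theorem}

\begin{proof}
Dilate a weak solution $S$ so that $b_S(m_1)=b_1$, and let $F=\{m_1,\dots,m_N\}$. The compact set $\RR_S^{-1}(F)$ has full $\sigma$-measure, so $\p=\p_F$ by \eqref{eq:full} and \eqref{eq:envelope}. This is \eqref{eq:finite} with $b_i=b_S(m_i)$.

Conversely, let \eqref{eq:finite} define a weak solution $S$, and fix $i$. Since $g_i>0$, Lemma \ref{lm:single} provides $x$ with $\RR_S(x)=\{m_i\}$. A function $h_{b_j,m_j}$ that attains the extremum at $x$ supports $S$ there, so $j=i$ and $b_i=b_S(m_i)$. By Theorem \ref{thm:uniqueness}, the function $b_S$ is determined up to a constant factor, and $b_1$ fixes that factor.
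\end{proof}

\begin{remark}\rm
Theorem \ref{thm:existence} remains true for any compact $\Omega_1\subset\Sigma_1$ and any integrable $f\geq0$ with $\sigma(\Omega_1)=\mu(\Omega_2)>0$. Lemmas \ref{lm:single} and \ref{lm:cut} do not use more than this, so only the appeal to \eqref{eq:full} must be avoided. To do so, replace the maximizer $\p$ by $\p_{\Omega_2}$. Since $\p\leq\p_{\Omega_2}\leq\p^*(m)-c(\cdot,m)$ for all $m$, we have $(\p_{\Omega_2})^*=\p^*$. By \eqref{eq:contact}, the new surface is a refractor whose mapping contains the old one, so it still satisfies \eqref{eq:hall}.
\end{remark}

\section{Connection with mass transport and the assignment problem}\label{sec:transport}

The function $-c$ is the cost introduced in \cite[Section 7]{GHM}, and $J$ is its dual Kantorovich functional. No theorem of transport theory has been used above, but optimality can be read off from \eqref{eq:contact}. Indeed, if $\p$ is a weak solution and $T'$ is any map carrying $\sigma$ to $\mu$, then $\int-c(x,T'x)\,d\sigma\geq J(\p)$, with equality for $T'=T$.

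The variational proof in \cite{G,GM}, carried over to refractors in \cite{GH09}, shares two ingredients with ours: the Arzel\`a--Ascoli theorem and a.e.\ single-valuedness. It needs three further steps.
\begin{enumerate}
\item A double $c$-transform reduces the maximization to $c$-concave functions, that is, to refractors.
\item The maximizer is perturbed by a continuous test function and transformed again. The derivative of $J$ is then computed from the a.e.\ convergence of the perturbed contact points and dominated convergence.
\item The resulting identity for test functions is converted into an identity for Borel sets.
\end{enumerate}
The comparison of $\p$ with $\min\{\p,\p_F-t\}$ takes the place of all three. It is an exact inequality for each $t>0$, it concerns sets from the start, and it gives the refractor property as the special case $F=\Omega_2$.

In the finite assignment problem, Egerv\'ary \cite{E} starts from an optimal dual solution. If the pairs where the dual constraint is tight admit no perfect matching, he improves the solution by shifting it on a set of rows and a set of columns. This step underlies Kuhn's Hungarian method \cite{K}, and Lemma \ref{lm:cut} is its continuous counterpart. For matrices, the shift is kept admissible by the positive gap between the tight pairs and the others. Here there is no such gap, and the minimum in the definition of $\psi$ serves instead. For matrices one also needs a matching theorem to finish the proof. Here none is required, because by Lemma \ref{lm:single} almost every ray has only one possible partner.

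\begin{thebibliography}{GHM19}

\bibitem[CH09]{CH} L.~A. Caffarelli and Q. Huang, \emph{Reflector problem in $\R^n$ endowed with non-Euclidean norm}, Arch. Ration. Mech. Anal. \textbf{193} (2009), 445--473.

\bibitem[Ege31]{E} J. Egerv\'ary, \emph{Matrixok kombinatorius tulajdons\'agair\'ol}, Mat. Fiz. Lapok \textbf{38} (1931), 16--28.

\bibitem[Gan94]{G} W. Gangbo, \emph{An elementary proof of the polar factorization of vector-valued functions}, Arch. Ration. Mech. Anal. \textbf{128} (1994), 381--399.

\bibitem[GM95]{GM} W. Gangbo and R.~J. McCann, \emph{Optimal maps in Monge's mass transport problem}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{321} (1995), 1653--1658.

\bibitem[GaO07]{GaO} W. Gangbo and V. Oliker, \emph{Existence of optimal maps in the reflector-type problems}, ESAIM Control Optim. Calc. Var. \textbf{13} (2007), 93--106.

\bibitem[GlO03]{GlO} T. Glimm and V. Oliker, \emph{Optical design of single reflector systems and the Monge--Kantorovich mass transfer problem}, J. Math. Sci. \textbf{117} (2003), 4096--4108.

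\bibitem[GH09]{GH09} C.~E. Guti\'errez and Q. Huang, \emph{The refractor problem in reshaping light beams}, Arch. Ration. Mech. Anal. \textbf{193} (2009), 423--443.

\bibitem[GH14]{GH14} C.~E. Guti\'errez and Q. Huang, \emph{The near field refractor}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{31} (2014), 655--684.

\bibitem[GHM19]{GHM} C.~E. Guti\'errez, Q. Huang and H. Mawi, \emph{Refractors in anisotropic media associated with norms}, Nonlinear Anal. \textbf{188} (2019), 125--141; arXiv:1806.00371.

\bibitem[Hal35]{H} P. Hall, \emph{On representatives of subsets}, J. London Math. Soc. \textbf{10} (1935), 26--30.

\bibitem[Kuh55]{K} H.~W. Kuhn, \emph{The Hungarian method for the assignment problem}, Naval Res. Logist. Quart. \textbf{2} (1955), 83--97.

\bibitem[Roc70]{R} R.~T. Rockafellar, \emph{Convex Analysis}, Princeton University Press, Princeton, 1970.

\bibitem[Wan04]{W} X.-J. Wang, \emph{On the design of a reflector antenna II}, Calc. Var. Partial Differential Equations \textbf{20} (2004), 329--341.

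\end{thebibliography}

\end{document}
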